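\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matQ}{\mathbb{Q}}

\title[Fibers and cones of perfect circle-valued Morse functions]
{Fibers and cones of perfect circle-valued Morse functions on hyperbolic 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every regular fiber of a perfect circle-valued Morse function on an orientable finite-volume hyperbolic 4-manifold $M$ is aspherical. When $M$ is closed, the fiber has one hyperbolic JSJ piece that carries the whole kernel, and every other piece has cyclic image in $\pi_1(M)$. These other pieces do occur: if $\chi(M)\geq 2$, every perfect function is homotopic both to one with only hyperbolic regular fibers and to one with only toroidal regular fibers.

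We also exhibit a cusped hyperbolic 4-manifold whose perfect classes are not described by the open facets of any rational polytope. This answers two questions of Battista and Martelli.
\end{abstract}

\maketitle

\section*{Introduction}
Two basic facts govern the fibrations of a hyperbolic 3-manifold over the circle. The fibers are hyperbolic surfaces, and the fibered classes are the integral points in the cones over some open facets of a rational polytope \cite{Th}.

Battista and Martelli \cite{BM} discovered that some hyperbolic 4-manifolds carry the closest possible analogue of a fibration: a \emph{perfect} circle-valued Morse function, that is a Morse function $f\colon M\to S^1$ whose critical points all have index 2. There are then exactly $\chi(M)$ of them. At the end of their paper they ask whether the two facts above survive in this setting.

All our hyperbolic manifolds are connected, orientable, complete, and of finite volume. We identify a cusped manifold with its compactification, and in that case $f$ is required to fiber the boundary. By a \emph{regular fiber} we mean a connected component of the preimage of a regular value. The first question is the following.

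\begin{quest}[{\cite[Section 3]{BM}}] \label{fiber:quest}
Must a regular fiber of a perfect circle-valued Morse function on a hyperbolic 4-manifold be hyperbolic?
\end{quest}

The difficulty is that the fiber is never $\pi_1$-injective. Even its asphericity is left open in \cite{BM}, where it is related to Whitehead's conjecture. We prove it unconditionally.

\begin{teo} \label{aspherical:teo}
Every regular fiber of a perfect circle-valued Morse function on a hyperbolic 4-manifold is irreducible and aspherical.
\end{teo}

In the closed case we can describe the geometric decomposition of the fiber. Throughout the paper the trivial group counts as cyclic.

\begin{teo} \label{JSJ:teo}
Let $F$ be a regular fiber of a perfect circle-valued Morse function $f$ on a closed hyperbolic 4-manifold $M$. The JSJ graph of $F$ is a tree, and there is a piece $F_0$ such that:
\begin{enumerate}
\item $F_0$ is hyperbolic, and $\pi_1(F_0)$ surjects onto the kernel of $f_*\colon \pi_1(M)\to\matZ$;
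\item the fundamental group of each component of $F\setminus F_0$ has cyclic image in $\pi_1(M)$.
\end{enumerate}
\end{teo}

In particular $F$ is never a graph manifold. One might hope that $F=F_0$. The next theorem shows that this can always be arranged, and that it can also always be violated. So the answer to Question \ref{fiber:quest} is negative.

\begin{teo} \label{flexible:teo}
Let $f$ be a perfect circle-valued Morse function on a hyperbolic 4-manifold $M$ with $\chi(M)\geq 2$.
\begin{enumerate}
\item For every non-trivial knot $J\subset S^3$, the function $f$ is homotopic to a perfect one each of whose regular fibers contains an essential torus bounding a copy of the exterior of $J$.
\item The function $f$ is homotopic to a perfect one whose regular fibers are all hyperbolic.
\end{enumerate}
\end{teo}

The hypothesis $\chi(M)\geq 2$ holds for every closed $M$, and for the three manifolds $W,X,Z$ constructed in \cite{BM}.

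We turn to the second question. We call a class in $H^1(M;\matZ)$ \emph{perfect} if it is represented by a perfect circle-valued Morse function. An open subset of $H^1(M;\matR)$ is \emph{polytopal} if it is the cone over some open facets of a convex polytope. We always take the polytope to have rational vertices, as it does in Thurston's theorem and in the example of \cite{BM}. Without this convention the walls between the cones might contain no non-zero integral point, and would then be invisible.

\begin{quest}[{\cite[Section 3]{BM}}] \label{polytope:quest}
Are the perfect classes of a hyperbolic manifold always the integral points of a polytopal set?
\end{quest}

This holds for $W$, whose perfect classes are those outside five hyperplanes \cite{BM}. The manifold $X$, which is cusped and tessellated by eight ideal 24-cells, behaves differently.

\begin{teo} \label{X:teo}
There is an injective homomorphism $\matZ^3\to H^1(X;\matZ)$ such that the image of $x\in\matZ^3$ is perfect if and only if $x$ does not lie on a coordinate axis.
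\end{teo}

\begin{cor}
The answer to Question \ref{polytope:quest} is negative for $X$.
\end{cor}
\begin{proof}
Suppose that a polytopal set $U$, defined by a polytope $Q$, does the job. Let $\Pi\subset H^1(X;\matR)$ be the image of the plane $x_1+x_2+x_3=0$. This plane contains no coordinate axis, so every rational ray in $\Pi$ lies in $U$.

The set $U$ is open and contains two opposite rays, so the origin is interior to $Q$. Hence $Q\cap \Pi$ is a polygon with rational vertices. A vertex of this polygon cannot lie in an open facet of $Q$. The ray through it is therefore a rational ray of $\Pi$ that misses $U$, a contradiction.
\end{proof}

Our results concern dimension four only. We do not settle the two broader problems raised in \cite{BM}, on the existence of perfect functions in all dimensions and on their virtual existence.

\subsection*{Summary of the paper}
In Section \ref{fibers:section} we study a fiber through its coverings. These have no second homology, so spheres and tori bound compact regions in them. A theorem of Gerstenhaber and Rothaus on equations over finite groups shows that the region bounded by a sphere is a ball. We obtain Theorems \ref{aspherical:teo} and \ref{JSJ:teo} in this way.

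In Section \ref{construction:section} we prove Theorem \ref{flexible:teo} by sliding 2-handles, which modifies one fiber at a time. In Section \ref{X:section} we define some states on the 24-cell using the Hopf map, and prove Theorem \ref{X:teo}. Section \ref{questions:section} contains some comments and questions. No computer calculation is needed.

We use freely the standard consequences of geometrisation, for which we refer to \cite{AFW}.

\section{The fibers} \label{fibers:section}
Let $f\colon M\to S^1$ be a perfect circle-valued Morse function on a hyperbolic 4-manifold. It has no local extrema, so it is not null-homotopic. After lifting $f$ along a covering $S^1\to S^1$, which does not affect the regular fibers, we suppose here and in Section \ref{construction:section} that $f_*\colon \pi_1(M)\to \matZ$ is surjective.

Let $K$ be the kernel of $f_*$. It is torsion-free. It is not cyclic, because $\pi_1(M)$ is not solvable.

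\subsection{Coverings}
We lift $f$ to a real-valued function on the universal cover $\widetilde M$, and fix a regular level set $\widetilde F\subset \widetilde M$. For a subgroup $C<K$ we write
$$M_C=\widetilde M/C, \qquad F_C=\widetilde F/C.$$
In particular $F=F_K$ is a regular level set of $f$, and $F_C\to F$ is a covering.

\begin{lemma} \label{cover:lemma}
The following hold.
\begin{enumerate}
\item The manifold $F_C$ is connected and $\pi_1(F_C)\to C$ is surjective.
\item If $C$ is cyclic, then $H_2(F_C)=0$ with any constant coefficients.
\item The group $H_1(\widetilde F;\matZ)$ is free abelian, with one basis element for each critical point in $\widetilde M$. For a critical point on the first critical level above or below $\widetilde F$, this element is the attaching circle in $\widetilde F$ of the corresponding 2-handle.
\end{enumerate}
\end{lemma}
\begin{proof}
An index-2 critical point of $f$ has index 2 also for $-f$. Hence $M_C$ is built from a collar of $F_C$ by attaching only 2-handles, and up to homotopy it is $F_C$ with some 2-cells attached. This gives (1).

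It also gives $H_3(M_C,F_C)=0$, so $H_2(F_C)$ injects in $H_2(M_C)=H_2(C)$, whence (2). Finally, $\widetilde M$ is contractible, so $H_1(\widetilde F)\cong H_2(\widetilde M,\widetilde F)$, and the latter group is freely generated by the 2-cells.
\end{proof}

\subsection{Spheres}
Our main tool is the following.

\begin{teo}[Gerstenhaber -- Rothaus \cite{GR}] \label{GR:teo}
Let $Q$ be a finite group and $w_1,\ldots,w_r$ be elements of the free product $Q*\langle x_1,\ldots,x_s\rangle$. Suppose that the $r\times s$ matrix of the exponent sums of the $x_j$ in the $w_i$ has rank $r$. Then $Q$ injects in the quotient of the free product by the normal closure of $w_1,\ldots,w_r$.
\end{teo}

The theorem is usually stated with $r=s$, and one reduces to that case by setting $s-r$ variables equal to 1. The idea of applying it to 4-dimensional handle decompositions is due to Casson, who showed with it that some contractible 4-manifolds require 1-handles, see \cite[Problem 4.18]{Ki}. For the relation between equations over groups and pairs of 2-complexes see Howie \cite{Ho}.

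\begin{proof}[Proof of Theorem \ref{aspherical:teo}]
Let $S$ be an embedded sphere in the interior of $\widetilde F$. By Lemma \ref{cover:lemma} it is null-homologous, so $S=\partial Y$ for a compact connected submanifold $Y\subset \widetilde F$. We show that $Y$ is a ball.

The closure of $\widetilde F\setminus Y$ is connected, and it is non-compact because $K$ is infinite. Like every connected non-compact 3-manifold, it deformation retracts onto a 2-dimensional subcomplex containing its boundary. After adding the 2-cells of $\widetilde M$ we get a contractible complex $P\supset Y$ such that all the cells of $P\setminus Y$ have dimension at most 2.

Since $H_3(P,Y)=0$, the group $H_2(Y)$ injects in $H_2(P)=0$. Poincar\'e duality in the closed manifold $Y\cup_S D^3$ then gives $H_1(Y;\matQ)=0$. Therefore
$$H_2(P,Y;\matQ)\cong H_1(Y;\matQ)=0.$$

After collapsing a forest we may suppose that all the vertices of $P$ lie in $Y$. The trivial group $\pi_1(P)$ is then obtained from $A=\pi_1(Y)$ by adding a generator $x_j$ for each 1-cell of $P\setminus Y$ and a relator $w_i$ for each 2-cell. The matrix of exponent sums is that of the boundary map $C_2(P,Y)\to C_1(P,Y)$. We have just seen that this map is injective, so the rows are linearly independent.

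Suppose that $a\in A$ is non-trivial. It is killed by finitely many of the relators $w_i$, and these involve finitely many generators $x_j$. The group $A$ is residually finite \cite{He, AFW}, so $a$ has non-trivial image in a finite quotient $Q$. This image is killed by the images of the same relators, contradicting Theorem \ref{GR:teo}.

Hence $Y$ is simply connected, and it is a ball by the Poincar\'e conjecture. So $\widetilde F$ is irreducible, and consequently $F$ is. Since $\pi_1(F)$ is infinite, the sphere theorem implies that $F$ is aspherical.
\end{proof}

\begin{rem}
The proof uses only that $M$ is orientable and aspherical and that $K$ is infinite. In the cusped case we also note that $\partial F$ consists of incompressible tori, since they are $\pi_1$-injective in the cusps of $M$.
\end{rem}

\subsection{Tori}
In this subsection $M$ is closed. Every non-trivial element of $\pi_1(M)$ then lies in a unique maximal cyclic subgroup, which is its own normaliser, and every virtually abelian subgroup is cyclic. By the \emph{image} of a connected subspace of $F$ we mean the image of its fundamental group in $K$.

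\begin{lemma} \label{torus:lemma}
Every embedded torus $T\subset F$ separates. One side has the same cyclic image as $T$, and the other side has image $K$.
\end{lemma}
\begin{proof}
The image $C$ of $T$ is cyclic. The torus lifts homeomorphically to a torus $T'\subset F_C$, and by Lemma \ref{cover:lemma} we have $T'=\partial Y'$ for a compact submanifold $Y'\subset F_C$.

Count the preimages in $Y'$ of a point of $F$. This number is locally constant on $F\setminus T$ and jumps by one across $T$. So $T$ separates $F$ into two sides $Y_1$ and $Y_2$, where the count is $m+1$ and $m$ respectively, for some $m\geq 0$.

Suppose that $m>0$. Then each $Y_i$ is finitely covered by a submanifold of $Y'$. Its image $C_i$ contains $C$, and has a finite-index subgroup that is conjugate into $C$. If $C$ is trivial, both $C_i$ are finite and hence trivial. If $C$ is infinite, both $C_i$ are cyclic and lie in the maximal cyclic subgroup containing $C$. In either case $K=\langle C_1,C_2\rangle$ is cyclic, which is false.

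Therefore $m=0$ and $Y'\to Y_1$ is a homeomorphism. So $Y_1$ has image $C$, and by Van Kampen's theorem $Y_2$ has image $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{JSJ:teo}]
The manifold $F$ is irreducible and its JSJ tori separate, so the JSJ graph is a tree. Orient each edge towards the side with image $K$, and let $F_0$ be a piece with no outgoing edges. By Lemma \ref{torus:lemma} each component of $F\setminus F_0$ has the same cyclic image as its boundary torus. Hence $F_0$ has image $K$.

By geometrisation it remains to exclude that $F_0$ is Seifert fibered. Suppose it is, and let $B$ be the surface underlying the base orbifold. A regular Seifert fiber generates a cyclic normal subgroup of $K$. This subgroup is trivial, since $K$ is not cyclic. As $K$ is torsion-free, the exceptional fibers die as well, and so $\pi_1(F_0)\to K$ factors through $\pi_1(B)$. The preimage $\widetilde F_0\subset \widetilde F$ is thus Seifert fibered over a connected regular covering $\widetilde B\to B$ with deck group $K$.

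Let $\gamma$ be a simple closed curve in the interior of $\widetilde B$. Since $H_2(\widetilde F;\matZ_2)=0$, the vertical surface above $\gamma$ bounds a compact region in $\widetilde F$. By intersecting this region with $\widetilde F_0$ we see that $\gamma$ cuts off a compact subsurface of $\widetilde B$.

Cap all the compact boundary components of $\widetilde B$ with discs. We get a non-compact surface in which every simple closed curve is null-homologous mod 2, and such a surface is contractible. The torsion-free group $K$ acts on it properly, hence freely, so $K$ has cohomological dimension at most 2. Then $\pi_1(M)=K\rtimes \matZ$ has cohomological dimension at most 3. This is impossible for a closed aspherical 4-manifold.
\end{proof}

\section{The construction} \label{construction:section}
We now prove Theorem \ref{flexible:teo}. The manifold $M$ may be closed or cusped.

\subsection{Two consecutive handles}
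Perturb $f$ so that its $m=\chi(M)\geq 2$ critical values are distinct. They cut the circle into $m$ arcs, with regular fibers $F^1,\ldots,F^m$ indexed cyclically.

Fix $i$ and write $F=F^{i-1}$. The cobordism from $F^{i-1}$ to $F^{i+1}$ through $F^i$ consists of two 2-handles, which we may attach simultaneously along a framed link $L_1\cup L_2\subset F$. Here $F^i=F(L_1)$, where the parentheses indicate surgery.

Any other decomposition of this cobordism into two 2-handles yields a new perfect function. It is homotopic to $f$ and has the same fibers $F^j$ for all $j\neq i$. It is therefore enough to show that the middle fiber $F^i$ can be made toroidal or hyperbolic as required. We then repeat the operation for $i=1,\ldots,m$.

\subsection{Knotted bands}
Let $L_2'$ be a parallel copy of $L_2$ determined by the framing. Choose a thin tubular neighbourhood of $L_2'$ whose boundary torus $T$ contains $L_2$ as a longitude. Join $L_1$ to $L_2'$ with a band $b$ that crosses $T$ in a single short arc, away from $L_2$. Sliding the first handle along $b$ replaces $L_1$ with the band sum $L=L_1\#_b L_2'$. The new middle fiber is $N=F(L)$.

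Remove from $T$ a small disc around $b\cap T$. What is left is a once-punctured torus $T_0$ disjoint from $L$. Its boundary $c$ is a small circle around the band.

\begin{lemma} \label{c:lemma}
The curve $c$ is not null-homotopic in $N$.
\end{lemma}
\begin{proof}
The group $\pi_1(T_0)$ is generated by a meridian $\mu$ of $L$ and by $L_2$. In $N$, the first curve is isotopic to the belt circle of the lower handle, and the second is the attaching circle of the upper handle. Both die in $K$, so $T_0$ lifts to the level set $\widetilde N\subset \widetilde M$ that covers $N$. By Lemma \ref{cover:lemma} the lifts of $\mu$ and $L_2$ are independent in $H_1(\widetilde N;\matQ)$.

If $c$ were null-homotopic, the lift of $T_0$ would extend to a map $S^1\times S^1\to \widetilde N$ that is injective on $H_1(\,\cdot\,;\matQ)$. This map would be surjective on $H^1(\,\cdot\,;\matQ)$, and hence on $H^2(\,\cdot\,;\matQ)$ by taking cup products. But $H_2(\widetilde N;\matQ)=0$.
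\end{proof}

This argument is the simplest instance of Stallings' theorem on homology and central series \cite{St}.

\begin{proof}[Proof of Theorem \ref{flexible:teo}-(1)]
Let $E$ be the exterior of $c$ in $N$. The manifold $N$ is irreducible by Theorem \ref{aspherical:teo}, and $c$ is not contained in a ball by Lemma \ref{c:lemma}. So $E$ is irreducible. It is neither a solid torus nor $T^2\times[0,1]$, because $\pi_1(N)$ surjects onto the non-cyclic group $K$. Therefore the boundary torus around $c$ is incompressible in $E$ and is not parallel to a component of $\partial N$.

Choose a ball $D^2\times[0,1]\subset F$ that meets $L_1\cup L_2\cup L_2'\cup b$ only in a portion of the band, running inside a thinner cylinder $D'\times [0,1]$. The rest of the ball is a solid torus, and we arrange that it is a tubular neighbourhood of $c$. Now re-embed the thin cylinder in the ball, keeping its ends fixed, so that its core is tied in the knot $J$. The rest of the ball becomes the exterior $E_J$ of $J$, and $b$ becomes a new band $b_J$.

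The re-embedding carries the framed knot $L$ to the framed knot obtained by sliding $L_1$ along $b_J$. So this second slide produces the middle fiber
$$F(L_1\#_{b_J}L_2')=E\cup E_J.$$
The torus $\partial E_J$ is incompressible on both sides and is not boundary parallel.
\end{proof}

\subsection{Hyperbolic fibers}
A compact orientable 3-manifold is \emph{simple} if it is irreducible, atoroidal, acylindrical, and has incompressible boundary. We need two theorems.

\begin{teo}[Myers \cite{My}] \label{Myers:teo}
In a compact connected orientable 3-manifold with no spherical boundary components, every properly embedded arc is homotopic, relative to its endpoints, to an embedded arc with simple exterior.
\end{teo}

\begin{teo}[Lackenby \cite{La}] \label{Lackenby:teo}
Let $E$ be a simple 3-manifold with non-empty boundary. There is a finite set of essential simple closed curves in $\partial E$ with the following property. If handlebodies are attached to all the components of $\partial E$ so that none of these curves bounds a meridian disc, the resulting manifold is irreducible, atoroidal, and not Seifert fibered.
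\end{teo}

The closed manifold in Theorem \ref{Lackenby:teo} is hyperbolic by geometrisation.

We apply Theorem \ref{Myers:teo} in the exterior of $L_1\cup L_2$, to an arc that joins the two components. We get a genus-2 handlebody $V\subset F$, a regular neighbourhood of the union of $L_1$, $L_2$ and the arc, whose exterior $E$ is simple. Let $m_1,m_2\subset\partial V$ be the meridians of $L_1,L_2$ and let $l_1,l_2$ be their framing longitudes, oriented so that $m_i\cdot l_j=\delta_{ij}$.

Our cobordism is the union of $E\times[0,1]$ and
$$D=(V\times[0,1])\cup\{\text{two 2-handles}\}.$$
The 2-handles cancel the 1-handles of $V\times[0,1]$, so $D$ is a 4-ball. Its boundary carries the standard genus-2 Heegaard splitting
$$\partial D=V\cup(\partial V\times[0,1])\cup V',$$
where $m_1,m_2$ bound discs in $V$ and $l_1,l_2$ bound discs in $V'$. The middle level of $D$ is the handlebody $H_0=V(L_1)$, in which $l_1$ and $m_2$ bound discs.

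\begin{lemma}
There is an orientation-preserving diffeomorphism $g$ of $D$ that preserves $V$ and $V'$, is a product on $\partial V\times[0,1]$, and acts on $H_1(\partial V)$ as
$$l_1\mapsto l_1+l_2,\qquad l_2\mapsto l_2,\qquad m_1\mapsto m_1,\qquad m_2\mapsto m_2-m_1.$$
\end{lemma}
\begin{proof}
See $V\subset S^3$ as the thickening of a symmetric pair of pants in the equatorial $S^2$, with boundary circles $l_1$, $l_2$ and $-l_1-l_2$. A half-turn of the first handle, along the sphere that separates it from the second, sends $l_1$ to $-l_1$. A rotation of $S^2$ exchanges $l_1$ and $-l_1-l_2$. Both maps preserve the splitting and fix the class $l_2$, and their composition sends $l_1$ to $l_1+l_2$.

The action on $m_1,m_2$ is then forced, because their span and the intersection form are preserved. The diffeomorphism extends to $D$ by Cerf's theorem \cite{Ce}.
\end{proof}

We transport the handle decomposition of $D$ along $g^p$, with $p\in\matZ$, and leave $E\times[0,1]$ untouched. The middle fiber becomes
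$$N_p=E\cup H_p,$$
where $H_p=g^p(H_0)$ is a handlebody. The kernel of $H_1(\partial V)\to H_1(H_p)$ is
$$\Lambda_p=\langle\, l_1+p\,l_2,\ m_2-p\,m_1\,\rangle.$$

\begin{lemma} \label{discs:lemma}
An essential simple closed curve $\gamma\subset\partial V$ bounds a disc in $H_p$ for at most two values of $p$.
\end{lemma}
\begin{proof}
If $\gamma$ is non-separating, it suffices to note that $\Lambda_p\cap\Lambda_q=0$ when $p\neq q$.

If $\gamma$ separates, let $u_1,u_2$ be a basis for the homology of one side, with $u_1\cdot u_2=1$. If $\gamma$ bounds a disc in $H_p$, this disc cuts $H_p$ into two solid tori. Hence $\Lambda_p$ intersects $\langle u_1,u_2\rangle$ non-trivially, that is
$$u_1\wedge u_2\wedge(l_1+p\,l_2)\wedge(m_2-p\,m_1)=0.$$
This is an equation of degree at most two in $p$. Let $b_i\in\matZ$ be the coefficient of $m_i\wedge l_i$ in $u_1\wedge u_2$. The coefficient of $p$ in the equation is $\pm(b_1-b_2)$. It is odd, because $b_1+b_2=u_1\cdot u_2=1$. So the equation is non-trivial.
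\end{proof}

\begin{proof}[Proof of Theorem \ref{flexible:teo}-(2)]
By Lemma \ref{discs:lemma} we can choose $p$ so that none of the curves in $\partial V$ furnished by Theorem \ref{Lackenby:teo} bounds a disc in $H_p$. If $M$ is closed, then $N_p$ is hyperbolic and we are done.

If $M$ is cusped, we get that every Dehn filling of $N_p$ that avoids a certain finite set of slopes on each boundary torus is hyperbolic. Being a regular fiber, $N_p$ is irreducible and has incompressible boundary. It is not Seifert fibered, since otherwise its generic fillings would be.

Suppose that $N_p$ contains a JSJ torus. Fill it along admissible slopes that are long on the hyperbolic pieces and intersect the fiber at least twice on the Seifert pieces. Every filled piece is still irreducible with incompressible boundary, so the filling is toroidal, a contradiction. Hence $N_p$ is hyperbolic.
\end{proof}

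\section{The manifold $X$} \label{X:section}
We prove here Theorem \ref{X:teo}.

\subsection{Colours and states}
We label the facets of the ideal right-angled 24-cell with the elements of the binary tetrahedral group $T_{24}^*$. It is convenient to order the basis of the quaternions as
$$(e_1,e_2,e_3,e_4)=(1,j,i,k).$$
The group consists of the eight elements $\pm e_r$ and the sixteen elements $\frac12\sum\varepsilon_re_r$ with $\varepsilon\in\{\pm1\}^4$. We denote the latter simply by $\varepsilon$, and call $\varepsilon$ \emph{even} or \emph{odd} according to its number of minus signs.

Two facets are adjacent when their labels have scalar product $\frac12$. The \emph{nerve} is the flag complex of this relation. Explicitly:
\begin{itemize}
\item the elements $\varepsilon$ span the 1-skeleton of a 4-cube;
\item the elements $\pm e_r$ are pairwise non-adjacent, and $\pm e_r$ is adjacent to those $\varepsilon$ with $\varepsilon_r=\pm1$;
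\item the ideal vertices correspond to the 24 squares of the 4-cube. Each lies in six facets, which form three opposite pairs: the two diagonals of the square, and the two elements of type $\pm e_r$ that are adjacent to the whole square.
\end{itemize}

The three colours are the elements $\pm e_r$, the even $\varepsilon$, and the odd $\varepsilon$. The manifold $X$ of \cite[Section 2.2]{BM} is obtained by doubling the 24-cell successively along the three colours.

A \emph{state} $s\colon T_{24}^*\to\matZ$ determines a class $[s]\in H^1(X;\matZ)$, additively in $s$. The class vanishes if and only if $s$ is constant on each colour \cite[Section 1.4]{BM}. A loop that crosses successively two facets $q,q'$ of the same colour has period $\pm(s(q)-s(q'))$. We use the following criterion, which builds on \cite{BB, JNW}.

\begin{teo}[Battista -- Martelli {\cite[Section 1.6]{BM}}] \label{criterion:teo}
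Let $s$ be a nowhere vanishing state such that:
\begin{enumerate}
\item every ideal vertex lies in two facets of the same colour on which $s$ has opposite signs;
\item after reversing the sign of $s$ on any set of colours, the facets where it is positive span a subcomplex of the nerve that collapses to a connected graph.
\end{enumerate}
Then $[s]$ is perfect.
\end{teo}

\subsection{The Hopf states}
Consider the Hopf map $h(q)=q^{-1}iq$. A direct computation gives
$$h(\pm1)=h(\pm i)=i,\qquad h(\pm j)=h(\pm k)=-i,$$
$$h(\varepsilon)=\varepsilon_2\varepsilon_3\,j\ \text{ if $\varepsilon$ is odd},\qquad h(\varepsilon)=\varepsilon_1\varepsilon_2\,k\ \text{ if $\varepsilon$ is even}.$$
For $x=x_1i+x_2j+x_3k\in\matZ^3$ we define the state
$$s_x(q)=\langle x,h(q)\rangle.$$
On the three colours it takes the values $\pm x_1$, $\pm x_2$ and $\pm x_3$, each with both signs. So $x\mapsto[s_x]$ is an injective homomorphism.

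For $x=(1,1,1)$ we recover the very symmetric state of \cite[Section 2.2.1]{BM}. The new observation is that two of its colours already suffice, whatever happens on the third.

\begin{prop} \label{two:prop}
Let $x_2,x_3\neq0$. Let $s$ be any nowhere vanishing state that agrees with $s_x$ on the sixteen facets $\varepsilon$. Then $[s]$ is perfect.
\end{prop}
\begin{proof}
We check the two conditions of Theorem \ref{criterion:teo}.

Consider the square whose varying coordinates are $\varepsilon_r$ and $\varepsilon_t$. One diagonal is even and the other is odd, and along each of them both coordinates change sign. If $\{r,t\}$ is $\{1,2\}$ or $\{3,4\}$, then $\varepsilon_2\varepsilon_3$ changes sign along the odd diagonal. In the other four cases $\varepsilon_1\varepsilon_2$ changes sign along the even diagonal. This proves (1).

The hypothesis on $s$ is preserved when we reverse its sign on some colours, so it suffices to verify (2) for $s$ itself. Negating $e_1$ and $e_4$ is a colour-preserving symmetry of the nerve that reverses $\varepsilon_1\varepsilon_2$ and preserves $\varepsilon_2\varepsilon_3$. Negating $e_3$ and $e_4$ does the opposite. We may therefore suppose that $x_2,x_3>0$. The elements $\varepsilon$ where $s$ is positive are then
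$$\begin{array}{cccc}
({+}{+}{+}{+}), & ({-}{+}{+}{+}), & ({-}{-}{+}{+}), & ({-}{-}{-}{+}), \\
({-}{-}{-}{-}), & ({+}{-}{-}{-}), & ({+}{+}{-}{-}), & ({+}{+}{+}{-}).
\end{array}$$
Two of them are adjacent precisely when they are cyclically consecutive in this list, so they span a circle.

Each $\pm e_r$ is adjacent to exactly four vertices of this circle, and these are consecutive. If $s$ is positive on $\pm e_r$, this vertex adds to the subcomplex a cone over a path, which collapses onto the path. The vertices $\pm e_r$ are pairwise non-adjacent, so the whole subcomplex collapses onto the circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{X:teo}]
Right multiplication by $\frac12(1+i+j+k)$ is a symmetry of the 24-cell. It permutes cyclically the colours and the three coordinates of $h$, so we are free to permute $x_1,x_2,x_3$ cyclically.

If $x$ lies on no coordinate axis, we may suppose that $x_2,x_3\neq0$. We add a constant to $s_x$ on the colour $\{\pm e_r\}$ to make it nowhere vanishing. This does not change its class, which is perfect by Proposition \ref{two:prop}.

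If $x$ lies on an axis, we may suppose that $x_2=x_3=0$. Consider the ideal vertex contained in the facets $1$ and $i$. The state $s_x$ equals $x_1$ on both, and vanishes on the four other facets at this vertex. The cusp above it is a 3-torus whose fundamental group is generated by three loops, each crossing a pair of opposite facets. So $[s_x]$ vanishes on this cusp, and no map in this class can fiber it.
\end{proof}

\section{Related results and open questions} \label{questions:section}
Since \cite{BM} appeared, most attention has gone to existence in higher dimensions. There are now cusped hyperbolic manifolds that fiber in dimension 5 \cite{IMM} and 7 \cite{Guo}, and cusped examples with perfect circle-valued Morse functions in dimension 6 \cite{IM}. Chen \cite{Ch} proved that in every odd dimension a virtually RFRS lattice virtually maps onto $\matZ$ with kernel of type $\mathrm{FP}$ over all fields.

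The fibers identified by computer in \cite{BM} all turned out to be hyperbolic. Theorem \ref{flexible:teo} shows that this is a feature of those particular functions and not of their homotopy classes. The other half of the question asked in \cite{BM}, namely which hyperbolic 3-manifolds occur as fibers, remains open. In view of Theorem \ref{JSJ:teo} one may look at the simplest fibers in a class.

\begin{quest}
Is a regular fiber of least simplicial volume, among those of all the perfect functions in a given homotopy class, always hyperbolic?
\end{quest}

The counterexample of Theorem \ref{X:teo} is cusped and even-dimensional. This leaves two cases of Question \ref{polytope:quest} to consider.

\begin{quest}
Is there a closed counterexample? In odd dimension $n\geq5$, are the fibered classes of a hyperbolic manifold always the integral points of a polytopal set?
\end{quest}

\end{document}
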